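\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Bessel series identities and functional equations]
{Series Identities Involving Modified Bessel Functions and the Parameter Sets That Determine a Functional Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M41, 33C10; Secondary 30B60.\\
\textit{Keywords and phrases.} Bessel functions, functional equations, converse theorems, M\"untz condition}

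\begin{abstract}
Berndt, Dixit, Gupta, and Zaharescu derived two identities for series of modified Bessel functions from Hecke's functional equation. We place both in a single identity, valid for arbitrary gamma factors and all complex orders, and we find exactly how much of this identity is needed to recover the functional equation. With the other parameters fixed, its validity for $r$ in a set $R\subset(0,\infty)$ forces the functional equation if and only if $\sum_{r\in R}r/(1+r^2)=\infty$. An analogous criterion holds for the order. Both criteria are exact for every pair of frequency sequences for which the functional equation has a nonzero solution. For complex $r$ and dense frequencies, including those of all ordinary Dirichlet series of degree greater than $2$, the sets that force the functional equation are the uniqueness sets of Korenblum's class.
\end{abstract}
\maketitle

\section{Introduction}

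Berndt, Dixit, Gupta, and Zaharescu \cite{BDGZ} proved that Hecke's functional equation implies two general identities. The first \cite[Theorem 3.1]{BDGZ} transforms a series of the functions $K_\nu(4\pi r\sqrt{c^2+\lambda_n})$ into a similar series in which $c$ and $r$ have changed places. The second \cite[Theorem 10.1]{BDGZ} transforms a series of products $I_\nu K_\nu$ into a series of hypergeometric functions. In this paper we unify these identities, extend them to arbitrary gamma factors, and turn the implication into an equivalence under the weakest possible hypothesis on the set of values of $r$, or of the order.

Let $\{\lambda_n\}$ and $\{\mu_n\}$, the \emph{frequencies}, be strictly increasing sequences of positive numbers tending to $\infty$. We call complex sequences $a(n)$ and $b(n)$ \emph{admissible} if
\[
\varphi(s):=\sum_{n=1}^\infty\frac{a(n)}{\lambda_n^s}\qquad\text{and}\qquad
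\psi(s):=\sum_{n=1}^\infty\frac{b(n)}{\mu_n^s}
\]
converge absolutely in some half-plane. For $Q,A_j>0$ and $B_j,B_j^*\in\mathbb C$, set
\[
\Delta(s):=Q^s\prod_{j=1}^m\Gamma(A_js+B_j),\qquad
\Delta^*(s):=Q^s\prod_{j=1}^m\Gamma(A_js+B_j^*).
\]
For a real number $\delta$, we study the functional equation
\begin{equation}\label{FE}
\chi(s):=\Delta(s)\varphi(s)=\Delta^*(\delta-s)\psi(\delta-s).
\end{equation}
Here $\chi$ is required to be meromorphic on $\mathbb C$, to have finitely many poles, and to be bounded in each vertical strip for large $|\Im s|$. After rescaling $s$ and the frequencies, we may and do assume that
\[
\sum_jA_j=1,\qquad Q^{-1}=2\pi\prod_jA_j^{A_j}.
\]
The frequencies of an ordinary Dirichlet series of degree $d$ then become constant multiples of $n^{2/d}$. Hecke's equation is the case $\Delta(s)=\Delta^*(s)=(2\pi)^{-s}\Gamma(s)$.

By Stirling's formula, as $|s|\to\infty$ in $|\arg s|\le\pi-\eps$,
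\begin{equation}\label{stirling}
\Delta(s)=C(2\pi)^{-s}\Gamma(s)s^{B}\left(1+O(1/|s|)\right),\qquad B:=\sum_jB_j-\frac{m-1}2,
\end{equation}
with $C\neq0$. The same holds for $\Delta^*$, with an exponent $B^*$. Fix $\sigma_0>0$ to the right of all poles of $\Delta$ and $\Delta^*$. For $\Re t>0$, let
\[
Z(t):=\frac1{2\pi i}\int_{(\sigma_0)}\Delta(s)t^{-s}ds,
\]
define $Z^*$ in the same way from $\Delta^*$, and put
\[
D_{a,b}(t):=\sum_{n=1}^\infty a(n)Z(\lambda_nt)-t^{-\delta}\sum_{n=1}^\infty b(n)Z^*(\mu_n/t).
\]
A \emph{residual function} is a finite linear combination of functions $t^{-z}\log^jt$, with $z\in\mathbb C$ and $j=0,1,2,\dots$. The following theorem goes back to Bochner \cite{bochner}.

\begin{theorem}\label{bochner}
Admissible sequences satisfy \eqref{FE} if and only if $D_{a,b}$ is a residual function $P$. In that case
\begin{equation}\label{P}
P(t)=\frac1{2\pi i}\int_{\mathcal C}\chi(s)t^{-s}ds,
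\end{equation}
where $\mathcal C$ encircles the poles of $\chi$.
\end{theorem}

In one direction, one moves the line of integration in the inverse Mellin transform of $\chi$. In the other, one splits the Mellin transform of $\sum a(n)Z(\lambda_nt)$ at $t=1$.

Chandrasekharan and Narasimhan \cite{cn} proved that Hecke's equation is also equivalent to a Riesz sum identity. Roy, Sahoo, and Vatwani \cite{rsv} recently extended this equivalence to several gamma factors; see also \cite{kt}. The converse theorems of \cite{bochner,cn,rsv} assume an identity for a continuum of values of its variable.

We prove three primary theorems. Theorem \ref{first} is the general identity, a short consequence of Theorem \ref{bochner}. Our main result is Theorem \ref{second}. It shows that the identity for $r\in R\subset(0,\infty)$ forces \eqref{FE} if and only if
\[
\sum_{r\in R}\frac r{1+r^2}=\infty,
\]
and it gives the corresponding criterion for the order. For example, the first identity of \cite{BDGZ}, for one order, one $c>0$, and all prime $r$, implies Hecke's equation. If the primes are replaced by the squares, the implication fails for the frequencies of \emph{every} pair of series in the class considered in \cite{BDGZ}. Theorem \ref{third} treats complex $r$.

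\section{Facts About Bessel Functions and Weights}

Let $\A$ be the algebra of functions $D$ that are holomorphic for $\Re t>0$ and satisfy
\begin{equation}\label{growth}
D(t)\ll\left(\frac{|t|+1/|t|}{\cos\arg t}\right)^N
\end{equation}
for some integer $N\geq1$. It is invariant under $t\mapsto1/t$ and contains the residual functions. Under a conformal map onto the unit disc, it becomes Korenblum's class $A^{-\infty}$ \cite{kor}. By \eqref{stirling}, for each $\sigma\ge\sigma_0$ there is an $N$ such that
\begin{equation}\label{Zbound}
|Z(t)|+|Z^*(t)|\ll|t|^{-\sigma}(\cos\arg t)^{-N}.
\end{equation}
Hence $D_{a,b}\in\A$ for all admissible $a$ and $b$.

For $D\in\A$ and $\Re c,\Re r>0$, define
\[
\T[D](c,r):=\int_0^\infty D(t)e^{-2\pi(c^2t+r^2/t)}\frac{dt}t.
\]
The path lies in $\Re t>0$, leaves $0$ along $\arg t=\arg r$, and tends to $\infty$ along $\arg t=-\arg c$. By Cauchy's theorem, $\T[D]$ is holomorphic in $c$ and $r$. For $\nu\in\mathbb C$ \cite[\S6.22]{watson},
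\begin{equation}\label{Kint}
\T[t^\nu](c,r)=2(r/c)^\nu K_\nu(4\pi cr).
\end{equation}
In particular,
\begin{equation}\label{half}
\T[t^{1/2}](c,r)=\frac{e^{-4\pi cr}}{\sqrt2\,c},\qquad
\T[t^{-1/2}](c,r)=\frac{e^{-4\pi cr}}{\sqrt2\,r}.
\end{equation}

Fix $q>0$. For $\nu,\rho\in\mathbb C$ and $x,y\notin(-\infty,0]$, put
\[
W_\nu(t):=\tfrac12e^{-\pi q/t}I_\nu(\pi q/t)\in\A,\qquad
\Phi_{\nu,\rho}(x,y):=\T[t^{-\rho}W_\nu](\sqrt x,\sqrt y).
\]
By \cite[6.653, no.~1]{gr} and analytic continuation,
\begin{equation}\label{IK}
\Phi_{\nu,0}(x,y)=I_\nu\left(2\pi\sqrt x(\sqrt{y+q}-\sqrt y)\right)K_\nu\left(2\pi\sqrt x(\sqrt{y+q}+\sqrt y)\right).
\end{equation}
Differentiating and integrating under the integral sign, we obtain
\begin{align}
\Phi_{\nu,k}(x,y)&=(-2\pi)^{-k}\partial_y^k\Phi_{\nu,0}(x,y),&&k=0,1,2,\dots,\label{deriv}\\
\Phi_{\nu,\rho}(x,y)&=-\frac{(2\pi)^\rho}{\Gamma(\rho+1)}\int_x^\infty(u-x)^\rho\,\partial_u\Phi_{\nu,0}(u,y)\,du,&&\rho>-1,\ x,y>0.\label{riesz}
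\end{align}

We call $\omega$ a \emph{unit} if
\begin{equation}\label{unit}
\omega(t)=\langle k,e^{-2\pi s/t}\rangle,
\end{equation}
where $k$ is a tempered distribution in $s$, supported in $[0,\infty)$, which near $0$ is the Dirac mass $\delta_0$ plus an integrable function. Products of units are units, and $\omega(t)\to1$ as $t\to0^+$. We call $W\in\A$ \emph{regular} if each of $W(t)$ and $W(1/t)$ has the form $Ct^\kappa\omega(t)$, with $C\ne0$, $\kappa\in\mathbb C$, and $\omega$ a unit.

\begin{lemma}\label{regular}
For $c>0$, the function $e^{-2\pi c^2t}$ is a unit. For all $\nu,\rho\in\mathbb C$, the functions $t^\nu$ and $t^{-\rho}W_\nu(t)$ are regular.
\end{lemma}

\begin{proof}
Suppose that $\omega\in\A$ is holomorphic at $0$ and that $\omega(0)=1$. Then $\omega(1/z)-1-\omega'(0)/(z+1)$ lies in $\A$ and is $O(|z|^{-2})$ at $\infty$. Laplace inversion along $\Re z=1/(1+s)$ shows that it is the transform of a continuous function of polynomial growth. Thus $\omega$ is a unit. This covers $e^{-2\pi c^2t}$ and, after a factor $Ct^\kappa$ is removed, $W_\nu(1/t)$.

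For $W_\nu(t)$ itself, Poisson's integral for $I_\nu$, continued analytically in $\nu$, gives
\[
W_\nu(t)=\frac1{2\sqrt\pi}\left(\frac{2\pi}{qt}\right)^\nu
\left\langle\frac{(s(q-s))_+^{\nu-1/2}}{\Gamma(\nu+\frac12)},e^{-2\pi s/t}\right\rangle .
\]
For $s<q$, this distribution equals $q^{\nu-1/2}\sum_{j\geq0}c_js_+^{\nu-1/2+j}/\Gamma(\nu+\frac12+j)$, where $c_j=(\frac12-\nu)_j(\frac12+\nu)_j/(j!\,q^j)$. Convolve it with $s_+^{-\nu-3/2}/\Gamma(-\nu-\frac12)$. The Laplace transform is multiplied by $(2\pi/t)^{\nu+1/2}$, and for $s<q$ the distribution becomes $q^{\nu-1/2}\big(\delta_0+\sum_{j\ge1}c_js_+^{j-1}/(j-1)!\big)$. This has the required form.
\end{proof}

\section{The First Primary Theorem}

\begin{theorem}\label{first}
Assume \eqref{FE}, and define $P$ by \eqref{P}. Then, for every $W\in\A$ and $\Re c,\Re r>0$,
\begin{equation}\label{ID}
\sum_{n=1}^\infty a(n)\,\T[W(t)Z(\lambda_nt)](c,r)
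=\sum_{n=1}^\infty b(n)\,\T[W(t)t^{-\delta}Z^*(\mu_n/t)](c,r)+\T[WP](c,r).
\end{equation}
\end{theorem}

\begin{proof}
Let $a$ and $b$ be any admissible sequences and $P$ any residual function. By \eqref{Zbound}, both series converge absolutely, and summation and integration may be interchanged. Thus \eqref{ID} is the same as
\begin{equation}\label{defect}
\T[W(D_{a,b}-P)](c,r)=0.
\end{equation}
Now apply Theorem \ref{bochner}.
\end{proof}

\section{The Special Case of Hecke's Equation}

Here $Z(t)=Z^*(t)=e^{-2\pi t}$. The choices $W=t^\nu$ and $W=t^{-\rho}W_\nu$ give the following.

\begin{corollary}\label{hecke}
Assume Hecke's equation. For all $\nu,\rho\in\mathbb C$ and $\Re c,\Re r>0$,
\begin{align}
\sum_{n=1}^\infty a(n)\frac{K_\nu(4\pi r\sqrt{c^2+\lambda_n})}{(c^2+\lambda_n)^{\nu/2}}
={}&\frac{c^{\delta-\nu}}{r^\nu}\sum_{n=1}^\infty b(n)\frac{K_{\delta-\nu}(4\pi c\sqrt{r^2+\mu_n})}{(r^2+\mu_n)^{(\delta-\nu)/2}}\notag\\
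&+\frac1{2\pi i}\int_{\mathcal C}\chi(s)\frac{c^{s-\nu}}{r^{s}}K_{\nu-s}(4\pi cr)\,ds\label{H1}
\end{align}
and
\begin{align}
\sum_{n=1}^\infty a(n)\Phi_{\nu,\rho}(c^2+\lambda_n,r^2)
={}&\sum_{n=1}^\infty b(n)\Phi_{\nu,\rho+\delta}(c^2,r^2+\mu_n)\notag\\
&+\frac1{2\pi i}\int_{\mathcal C}\chi(s)\Phi_{\nu,\rho+s}(c^2,r^2)\,ds.\label{H2}
\end{align}
\end{corollary}

We compare these formulas with earlier work. The identity \eqref{H1} goes back to Berndt \cite{III}. Theorem 3.1 of \cite{BDGZ} is \eqref{H1} with $\nu$ replaced by $\nu-\rho-1$, because
\[
\frac1{\Gamma(\rho+1)}\int_\lambda^\infty(x-\lambda)^\rho e^{-2\pi xt}dx=(2\pi t)^{-\rho-1}e^{-2\pi\lambda t}.
\]
The residual terms in \cite{BDGZ} are integrals of a function $Q_\rho$, whose convergence is assumed. When the poles of $\chi$ lie in $\Re s>-\rho-1$, they agree with ours, since then $\int_0^\infty Q_\rho(x)e^{-2\pi xt}dx=(2\pi t)^{-\rho-1}P(t)$. Corollary \ref{hecke} needs no such assumption.

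Both primary identities of \cite{BDGZ} are limits of \eqref{H2}. For $\nu=0$ and $q\to0$, we recover \eqref{H1} with order $-\rho$. Next, suppose that $\Re(\nu+\rho+\delta)$ is positive and exceeds the abscissa of absolute convergence of $\psi$, and that $\Re(\nu+\rho+s)>0$ at each pole of $\chi$. Then dominated convergence allows $c\to0^+$. Put $\theta=(\sqrt{y+q}-\sqrt y)/(\sqrt{y+q}+\sqrt y)$. The Laplace transform of $I_\nu$ \cite[\S13.21]{watson} gives
\[
\Phi_{\nu,\kappa}(0,y)=\frac{\Gamma(\nu+\kappa)}{2\Gamma(\nu+1)}\,
\frac{\theta^\nu(1-\theta^2)^{1-\kappa}}{(2\pi\sqrt{y(y+q)})^{\kappa}}\,
{}_2F_1(\nu+1-\kappa,1-\kappa;\nu+1;\theta^2).
\]
In view of \eqref{riesz}, the limit of \eqref{H2} is \cite[Theorem 10.1]{BDGZ}, with $\alpha=4(r^2+q)$, $\beta=4r^2$, and $\nu-1$ in place of $\nu$. Complex $\alpha$ and $\beta$ are reached by analytic continuation. For sums of squares and $\rho=0$, this limiting identity is due to Berndt, Dixit, Kim, and Zaharescu \cite{bdkz}.

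\section{Examples: $r_{2k}(n)$ and $\tau(n)$}

Let $r_{2k}(n)$ count the representations of $n$ as a sum of $2k$ squares, with $r_{2k}(0)=1$. Here $\lambda_n=\mu_n=n/2$, $\delta=k$, and $P(t)=t^{-k}-1$. Write $\Phi$ for the product \eqref{IK}. By \eqref{H2} and \eqref{deriv}, for every $\nu\in\mathbb C$,
\[
\sum_{n=0}^\infty r_{2k}(n)\,\Phi\left(c^2+\tfrac n2,r^2\right)
=\frac1{(-2\pi)^k}\sum_{n=0}^\infty r_{2k}(n)\,(\partial_y^k\Phi)\left(c^2,r^2+\tfrac n2\right).
\]
For Ramanujan's function $\tau(n)$, we have $\lambda_n=\mu_n=n$, $\delta=12$, and $P=0$. Hence
\[
\sum_{n=1}^\infty\tau(n)\,\Phi(c^2+n,r^2)=\frac1{(2\pi)^{12}}\sum_{n=1}^\infty\tau(n)\,(\partial_y^{12}\Phi)(c^2,r^2+n).
\]

\section{The Second Primary Theorem}

Fix $\Delta$, $\Delta^*$, $\delta$, and the frequencies. We call a family of triples $(W,c,r)$ \emph{determining} if the following is true: whenever admissible sequences $a,b$ and a residual function $P$ satisfy \eqref{ID} for all triples in the family, $a$ and $b$ satisfy \eqref{FE}.

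\begin{theorem}\label{second}
Let $W\in\A$, $W\not\equiv0$, and let $c>0$.
\begin{enumerate}
\item[(a)] For $R\subset(0,\infty)$, the family $\{(W,c,r):r\in R\}$ is determining if
\begin{equation}\label{condR}
\sum_{r\in R}\frac r{1+r^2}=\infty.
\end{equation}
\item[(b)] For $r>0$ and $\mathcal N\subset\mathbb R$, the family $\{(t^\rho W,c,r):\rho\in\mathcal N\}$ is determining if
\begin{equation}\label{condN}
\sum_{\rho\in\mathcal N}\frac1{1+|\rho|}=\infty.
\end{equation}
\item[(c)] Suppose that $W$ is regular and that \eqref{FE} has at least one nonzero solution with the given frequencies. Then \eqref{condR} is also necessary in \textup{(a)}, and \eqref{condN} is also necessary in \textup{(b)}.
\end{enumerate}
\end{theorem}

By Lemma \ref{regular}, all three parts apply to both \eqref{H1} and \eqref{H2}. We prove (a) and (b) now. The proof of (c) occupies Sections \ref{secgaps}--\ref{secnec}.

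\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
Put $D=W(D_{a,b}-P)\in\A$, and let $N$ be as in \eqref{growth}. By Theorem \ref{bochner}, it suffices to show that $D=0$.

(a) Let $E(r)=\T[D](c,r)$, which vanishes on $R$ by \eqref{defect}. Since $c>0$, we may integrate along the ray $\arg t=\theta:=\arg r$. Thus
\[
E(r)\ll\frac1{\cos^N\theta}\int_0^\infty(u^N+u^{-N})e^{-2\pi(c^2u+|r|^2/u)\cos\theta}\frac{du}u
\ll\frac{1+|r|^{-2N}}{\cos^{2N}\theta}.
\]
Hence $E\in\A$. For large $M$, the functions $r^{-M}E(r)$ and $r^{-M}E(1/r)$ are therefore bounded in $\Re r>1$. If $E\not\equiv0$, Blaschke's condition shows that $\sum1/r$ converges over the real zeros $r\geq2$, and that $\sum r$ converges over the zeros in $(0,\frac12]$. Only finitely many zeros lie in $[\frac12,2]$. This contradicts \eqref{condR}. So $E\equiv0$, and $D=0$ by uniqueness for Laplace transforms.

(b) The function $E(\rho)=\T[t^\rho D](c,r)$ is entire. For $\Re\rho\ge N+1$, integrate along $\arg t=\theta:=\arg\rho$. Since $\cos\theta=\Re\rho/|\rho|$, Stirling's formula gives
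\[
E(\rho)\ll|\rho|^{2N}e^{-\theta\Im\rho}\frac{\Gamma(\Re\rho+N)}{(2\pi c^2\cos\theta)^{\Re\rho}}
\ll\left|\rho^{3N}(2\pi c^2)^{-\rho}\Gamma(\rho)\right|.
\]
Unless $E\equiv0$, its zeros in this half-plane thus satisfy Blaschke's condition. The substitution $t\mapsto1/t$ gives the same conclusion for $E(-\rho)$. Hence \eqref{condN} forces $E\equiv0$, and $D=0$ by uniqueness for Mellin transforms.
\end{proof}

\section{Gaps Between the Frequencies}\label{secgaps}

The existence of a nonzero solution is used only through the following lemma. Restrictions of this kind on the solutions of Riemann's functional equation were studied by Kahane and Mandelbrojt \cite{km}.

\begin{lemma}\label{gaps}
If \eqref{FE} has a nonzero solution, then
\begin{equation}\label{gap}
\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n}=O(1)\qquad\text{and}\qquad\sqrt{\mu_{n+1}}-\sqrt{\mu_n}=O(1).
\end{equation}
\end{lemma}

\begin{proof}
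By symmetry, it suffices to prove the first bound. Suppose that it fails. Let $T\to\infty$ through the midpoints of intervals $(\sqrt{\lambda_n},\sqrt{\lambda_{n+1}})$ whose lengths tend to $\infty$. Passing to a subsequence, we may assume that $e^{4\pi iT\sqrt{\mu_n}}$ has a limit $\epsilon_n$ for every $n$.

Fix a large integer $J$. Let $u$ be the $J$th derivative of a function in $C_c^\infty(\mathbb R)$, and put $U(z)=\int u(v)e^{zv}dv$. For large $T$, the function $u(T\log(x/T^2))$ vanishes at every $\lambda_n$. Its Mellin transform is $T^{2s-1}U(s/T)$. Hence, for a large fixed $\sigma$,
\[
\int_{(\sigma)}\varphi(s)T^{2s}U(s/T)\,ds=0.
\]
By the Phragm\'en--Lindel\"of principle, $\varphi$ grows polynomially in vertical strips, so we may move the line to $\Re s=\delta-\sigma$. There are finitely many poles, and $U$ vanishes to order $J$ at $0$. With $\gamma(s)=\Delta^*(s)/\Delta(\delta-s)$, we obtain
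\begin{equation}\label{g1}
\sum_{n=1}^\infty b(n)H(\mu_n)=O(T^{C-J}),\qquad
H(\mu):=\int_{(\sigma)}\gamma(s)U\Big(\frac{\delta-s}T\Big)(T^2\mu)^{-s}ds,
\end{equation}
where $C$ is independent of $J$ and $u$.

Let $\kappa=B^*-B-\delta$, and assume that $2\sigma+\Re\kappa\ge2$. For $s=\sigma+iy$ and $\pm y>0$, Stirling's formula gives
\[
\gamma(s)=C_\pm|y|^\kappa(|y|/2\pi)^{2s}e^{-2iy}+O\left((1+|y|)^{2\sigma+\Re\kappa-1}\right).
\]
Here and below, $C_\pm$ are nonzero constants that may change from line to line. Setting $y=2\pi Tv$, we find that
\[
\frac{H(\mu)}{T^{\kappa+1}}=\sum_\pm C_\pm\int_{\pm v>0}|v|^\kappa\Big(\frac{v^2}\mu\Big)^\sigma U(-2\pi iv)\,
e^{2\pi iT(v\log(v^2/\mu)-2v)}dv+O\Big(\frac1{T\mu^{\sigma}}\Big).
\]
The phase $v\log(v^2/\mu)-2v$ has second derivative $2/v$ and stationary points $\pm\sqrt\mu$. The second derivative test, applied on unit intervals, shows that the right side is $O(T^{-1/2}\mu^{-\sigma})$ uniformly in $\mu$. For fixed $\mu$, the method of stationary phase shows that it equals
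\[
T^{-1/2}\Big(\sum_\pm C_\pm\mu^{\kappa/2+1/4}U(\mp2\pi i\sqrt\mu)e^{\mp4\pi iT\sqrt\mu}+o(1)\Big).
\]
If $J$ is large enough, \eqref{g1} and dominated convergence now yield
\[
\sum_{n=1}^\infty b(n)\mu_n^{\kappa/2+1/4}\sum_\pm C_\pm\epsilon_n^{\mp1}U(\mp2\pi i\sqrt{\mu_n})=0
\]
for every $u$ as above. Thus a tempered measure, whose masses at $\pm\sqrt{\mu_n}$ are nonzero multiples of $b(n)$, has vanishing Fourier transform. Hence $b=0$, and then $a=0$, a contradiction.
\end{proof}

\section{Thin Spaces}\label{secthin}

We construct the counterexamples for Theorem \ref{second}(c) by duality. When the series in \eqref{condR} or \eqref{condN} converges, we show that linear combinations of the kernels in \eqref{ID} are controlled by their values at the frequencies. This section contains the estimates needed for that purpose.

Let $\X$ be the space of continuous functions $w$ on $(0,\infty)$ that are $O(\min(t,1/t)^M)$ for every $M$. For $w\in\X$, put
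\begin{gather*}
\wt w(s):=\int_0^\infty w(t)t^{-s}\frac{dt}t,\\
f_w(x):=\int_0^\infty w(t)Z(xt)\frac{dt}t,\qquad
g_w(x):=\int_0^\infty w(t)t^{-\delta}Z^*(x/t)\frac{dt}t.
\end{gather*}
The function $\wt w$ is entire and bounded in vertical strips. The Mellin transforms of $f_w$ and $g_w$ are $\Delta(s)\wt w(s)$ and $\Delta^*(s)\wt w(\delta-s)$. The involution $w^\sharp(t):=t^\delta w(1/t)$ interchanges $f_w$ and $g_w$, provided that $\Delta$ and $\Delta^*$ are also interchanged.

For a complex number $L$ with large real part, define
\[
h_w(x):=\int_0^\infty w(t)t^{-L}e^{-2\pi x/t}\frac{dt}t,\qquad
\|h\|^2:=\int_0^\infty|h(x)|^2x^{2p-1}dx,
\]
where $p:=\frac12\Re(L+B)$. Put also $\sigma:=\frac12\Re(L-B)$. The Mellin transform of $h_w$ is $(2\pi)^{-z}\Gamma(z)\wt w(L-z)$. By \eqref{stirling}, $|\Gamma(L-s)|$ is comparable to $|\Delta(s)|$ on $\Re s=\sigma$, and to $|s\Delta(s)|$ on $\Re s=\sigma-\frac12$. Plancherel's theorem therefore gives
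\begin{align}
\int_0^\infty|f_w|^2x^{2\sigma-1}dx&\asymp\int_{(\sigma)}|\Delta(s)\wt w(s)|^2|ds|\asymp\|h_w\|^2,\label{norm1}\\
\int_0^\infty|f_w'|^2x^{2\sigma}dx&\asymp\int_0^\infty|h_w|^2x^{2p}dx.\label{norm2}
\end{align}
Thus $f_w$ varies slowly as a function of $\sqrt x$ when $h_w$ is concentrated near $0$.

We say that a statement holds \emph{essentially} on a vector space if it holds on a subspace of finite codimension. A space $Y$ of smooth functions of finite norm is \emph{thin} if, for all integers $j\geq0$ and all $\eta,\eps,M>0$,
\begin{equation}\label{thin}
\int_\eta^\infty|h^{(j)}(x)|^2x^Mdx\le\eps\|h\|^2\qquad\text{essentially on }Y.
\end{equation}
For this it is enough that, for all $j,\eta,M$,
\begin{equation}\label{pointwise}
\sup_{x\ge\eta}x^M|h^{(j)}(x)|\ll\|h\|\qquad\text{essentially on }Y.
\end{equation}
Indeed, on the subspace where \eqref{pointwise} holds with exponent $M+1$, the map $h\mapsto h^{(j)}$ into $L^2((\eta,\infty),x^Mdx)$ is a Hilbert--Schmidt operator. Its norm is therefore arbitrarily small on subspaces of finite codimension.

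\begin{lemma}\label{perturb}
Let $k$ be as in \eqref{unit}, and put $(k\star h)(x)=\langle k,h(x+\cdot)\rangle$. If $Y$ is a thin space on which this operation is defined, then $\|h\|\le2\|k\star h\|$ essentially on $Y$, and $k\star Y$ satisfies \eqref{thin}.
\end{lemma}

\begin{proof}
Write $k=\delta_0+k_1+k_2$, where $\|k_1\|_{L^1}\le\frac14$ and $k_2$ is supported in some $[s_0,\infty)$ with $s_0>0$. Our weights are increasing, so translations $h\mapsto h(\cdot+s)$ with $s\geq0$ do not increase $\|h\|$ or the integrals in \eqref{thin}. Hence $k_1\star$ has norm at most $\frac14$ for each of the corresponding seminorms.

The distribution $k_2$ is a derivative of some order of a continuous function of polynomial growth supported in $[s_0,\infty)$. By \eqref{thin} and Sobolev's inequality, for any $j,\eps,M$ we have, essentially on $Y$,
\[
|(k_2\star h)^{(j)}(x)|\le\eps(1+x)^{-M}\|h\|,\qquad x>0.
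\]
Both assertions follow.
\end{proof}

We need two inequalities for finite sums $F(\xi)=\sum_i\alpha_ie^{-\rho_i\xi}$ with distinct $\rho_i>0$. The first is Newman's inequality \cite{newman},
\begin{equation}\label{newman}
\sup_{\xi\ge0}|F'(\xi)|\le11\Big(\sum_i\rho_i\Big)\sup_{\xi\ge0}|F(\xi)|.
\end{equation}
The second is of a classical type; compare \cite[Chapter 4]{be}. We include a proof.

\begin{lemma}\label{muntz}
There is an absolute constant $C_0$ with the following property. Let the exponents of $F$ belong to a fixed sequence with $\sum1/\rho_i\le\eps$, and put $I=(0,C_0\eps)$. Then
\[
\alpha_i\ll_i\|F\|_{L^2(I)},\qquad
F^{(j)}(\xi)\ll_{j,\eps}e^{-\xi/(2\eps)}\|F\|_{L^2(I)}\quad(\xi\ge C_0\eps).
\]
\end{lemma}

\begin{proof}
By scaling, assume that $\eps=1$, so that $\rho_i\ge1$. With $i$ running over the terms of $F$, let
\[
\Psi(z)=\sum_i\frac{\alpha_i}{\rho_i-z},\qquad\mathfrak B(z)=\prod_i\frac{\rho_i-z}{\rho_i+z}.
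\]
Then $\mathfrak B\Psi$ belongs to $H^2$ of the right half-plane, and $\int|\mathfrak B\Psi(iy)|^2dy=2\pi\|F\|_2^2$, where $\|F\|_2$ is the norm in $L^2(0,\infty)$. Hence $|\mathfrak B\Psi(z)|\le\|F\|_2$ for $\Re z\ge\frac12$. Taking $z=\rho_i$ gives $\alpha_i\ll_i\|F\|_2$, because the product $\prod_{l\neq i}|\rho_l-\rho_i|/(\rho_l+\rho_i)$ over the whole sequence is positive.

On the rays $z=\frac12+ve^{\pm\pi i/4}$, $v\ge0$, we have $|\rho_i-z|\ge\rho_i/\sqrt8$, and so $1/|\mathfrak B(z)|\le e^{6|z|}$. By the residue theorem, for $\xi\geq10$,
\[
|F^{(j)}(\xi)|\le\frac1{2\pi}\int|\Psi(z)z^je^{-z\xi}|\,|dz|\ll_je^{-\xi/2}\|F\|_2,
\]
where the integral is over the two rays. For large $C_0$, the case $j=0$ gives $\|F\|_2\le2\|F\|_{L^2(I)}$, which completes the proof.
\end{proof}

\begin{lemma}\label{families}
Let $\nu\in\mathbb C$, and let $\omega$ be a unit. Let $X$ be spanned by the functions
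\[
t^{\nu-\rho}\omega(t)e^{-2\pi(c^2t+r^2/t)},
\]
where two of the parameters $c>0$, $\rho\ge0$, $r>0$ are fixed and the third runs through a set satisfying, respectively,
\[
\textup{(i)}\ \sum\frac1c<\infty,\qquad\textup{(ii)}\ \sum\frac1{1+\rho}<\infty,\qquad\textup{(iii)}\ \sum r<\infty.
\]
Then there are $L$ with arbitrarily large real part for which $\{h_w:w\in X\}$ is thin. In cases \textup{(i)} and \textup{(ii)}, there is one subspace of finite codimension on which each coefficient of $w$, with respect to the spanning functions, is $O(\|h_w\|)$.
\end{lemma}

\begin{proof}
By \eqref{unit}, $h_{\omega w}=k\star h_w$. By Lemma \ref{perturb}, we may thus take $\omega=1$. In cases (i) and (iii), we absorb $\rho$ into $\nu$. We verify \eqref{pointwise} for given $j,\eta,M$. Discarding finitely many spanning functions costs only finite codimension, so we may assume that the relevant sum is at most $\eps$, with $\eps$ as small as we please.

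(i) Take $L=\nu-\frac12+l$, with $l$ a large integer. By \eqref{half},
\[
h_w(x)=\frac{d^l}{dx^l}F(\xi(x)),\qquad\xi(x)=4\pi\left(\sqrt{r^2+x}-\sqrt{r^2+\eta/2}\right),
\]
where $F$ is an exponential sum with exponents $c$. Its coefficients are fixed nonzero multiples of those of $w$. Choose $\eps$ with $C_0\eps\le\xi(\eta)$. Restrict to the subspace on which the derivatives of $F(\xi(x))$ of orders less than $l$ vanish at $x=\eta$. There, repeated integration gives
\[
\|F\|_{L^2(0,\xi(\eta))}\ll\|h_w\|_{L^2(\eta/2,\eta)}\ll\|h_w\|.
\]
Every derivative of $\xi(x)$ is bounded. Hence Lemma \ref{muntz} gives both \eqref{pointwise} and the bounds for the coefficients.

(ii) Take $L=\nu+l$, with $l$ large. Since $e^{-2\pi c^2t}$ is a unit, we may remove this factor as well. The resulting functions are not in $\X$, but for large $l$ the functions $h_w$ and $k\star h_w$ are still defined and have finite norm. Now $h_w$ is a combination of the powers $(r^2+x)^{-\rho-l}$. Thus
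\[
h_w(x)=F(\xi(x)),\qquad\xi(x)=\log\frac{r^2+x}{r^2+\eta/2},
\]
where $F$ has exponents $\rho+l$. Choose $\eps$ with $C_0\eps\le\xi(\eta)$ and $1/(2\eps)\ge M$, and apply Lemma \ref{muntz}.

(iii) Write $w=\sum_r\alpha_r\sqrt2\,re^{4\pi cr}t^\nu e^{-2\pi(c^2t+r^2/t)}$, and put $F(\xi)=\sum_r\alpha_re^{-r\xi}$. Choose $\eps$ with $22\eps\le\min(\frac12,\sqrt{\eta/2})$. We have $h_w^{(j)}(x)=\sum_r\alpha_rE_x(r)$, where
\[
E_x(r)=(-2\pi)^j\sqrt2\,re^{4\pi cr}\int_0^\infty t^{\nu-L-j}e^{-2\pi(c^2t+(r^2+x)/t)}\frac{dt}t.
\]
For $x\ge\eta$, the function $E_x$ is holomorphic and $O(x^{-M})$ on the disc $|r|\le\sqrt{\eta/2}$. By Cauchy's inequalities and repeated use of \eqref{newman},
\[
h_w^{(j)}(x)=\sum_{i=0}^\infty\frac{E_x^{(i)}(0)}{i!}(-1)^iF^{(i)}(0)\ll x^{-M}\sup_{\xi\geq0}|F(\xi)|.
\]

It remains to prove that $\sup|F|\ll\|h_w\|$. Fix a smooth $u\ge0$, supported in $[1,2]$, with integral $1$. By \eqref{newman}, $\sup|F'|\le\frac14\sup|F|$, and therefore
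\begin{equation}\label{average}
\sup|F|\le2\sup_{\xi_0\ge0}\Big|\int F(\xi)u(\xi-\xi_0)\,d\xi\Big|.
\end{equation}
Put
\begin{equation}\label{xxi}
x(\xi):=\Big(c+\frac\xi{4\pi}\Big)^2-c^2.
\end{equation}
By \eqref{half}, with $z=s-\nu-\frac12$,
\[
F(\xi)=\int_0^\infty w(t)t^{-\nu-1/2}e^{-2\pi x(\xi)t}\frac{dt}t
=\frac1{2\pi i}\int_{(\sigma)}\Gamma(z)\wt w(s)(2\pi x(\xi))^{-z}ds.
\]
Fix an integer $J\ge|\nu+B|+1$, and take $\Re L$ so large that $2\Re z\ge J$. Integrating by parts $J$ times, we find that
\[
\int x(\xi)^{-z}u(\xi-\xi_0)\,d\xi\ll(1+\xi_0)^{J-2\Re z}|z|^{-J}\le|z|^{-J}.
\]
By \eqref{stirling}, $z^{-J}\Gamma(z)/\Delta(s)$ is square integrable on $\Re s=\sigma$. By the Cauchy--Schwarz inequality and \eqref{norm1}, the right side of \eqref{average} is $O(\|h_w\|)$.
\end{proof}

\section{Completion of the Proof of the Second Primary Theorem}\label{secnec}

For an exponent $M>0$ and $w\in\X$, put
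\[
S(w):=\sup_n\lambda_n^M|f_w(\lambda_n)|,\qquad S^*(w):=\sup_n\mu_n^M|g_w(\mu_n)|.
\]

\begin{lemma}\label{sampling}
Assume \eqref{gap}. Let $X$ and $L$ be as in Lemma \ref{families}, with $\Re L$ large. Then, for each sufficiently large $M$, we have essentially on $X$
\[
\|h_w\|\ll S(w)\qquad\text{and}\qquad S^*(w)\le\tfrac12S(w).
\]
\end{lemma}

\begin{proof}
For an interval $I$ with left endpoint $x_0$,
\begin{equation}\label{poincare}
\int_I|f|^2dx\le2|I|\,|f(x_0)|^2+2|I|^2\int_I|f'|^2dx.
\end{equation}
By \eqref{gap}, there is a subsequence $\{x_i\}$ of $\{\lambda_n\}$ with $1\le\sqrt{x_{i+1}}-\sqrt{x_i}\ll1$. Apply \eqref{poincare} to $f_w$ on each $[x_i,x_{i+1}]$, whose length is comparable to $\sqrt{x_i}$. On $(0,x_1)$, use Hardy's inequality
\[
\int_0^{x_1}|f(x)-f(x_1)|^2x^{2\sigma-1}dx\le\sigma^{-2}\int_0^{x_1}|f'|^2x^{2\sigma+1}dx.
\]
Summing and using \eqref{norm1} and \eqref{norm2}, we obtain, for $M\ge\sigma+1$ and every $\eta>0$,
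\begin{align*}
\|h_w\|^2&\le C\Big(S(w)^2+\int_0^\infty|h_w|^2x^{2p}dx\Big)\\
&\le C\Big(S(w)^2+\eta\|h_w\|^2+\int_\eta^\infty|h_w|^2x^{2p}dx\Big),
\end{align*}
where $C$ is independent of $w$ and $\eta$. The first assertion follows from \eqref{thin} with $\eta=\eps=1/(4C)$.

For the second, note that the Mellin transform of $g_w$ is that of $x^{L-\delta}h_w(x)$ multiplied by
\[
(2\pi)^{s+L-\delta}\Delta^*(s)/\Gamma(s+L-\delta).
\]
For large $\Re L$, this factor is holomorphic and $O(|s|^{-2})$ in $\Re s\ge\sigma_0$, by \eqref{stirling}. Its inverse Mellin transform thus vanishes for $u>1$ and is $O(u^{-\sigma_0})$ for $0<u\le1$. Consequently,
\[
g_w(x)\ll\int_x^\infty(v/x)^{\sigma_0}v^{\Re L-\delta}|h_w(v)|\frac{dv}v.
\]
It follows that $S^*(w)^2\ll\int_{\mu_1}^\infty|h_w|^2v^{M'}dv$ for some $M'$. Now use \eqref{thin} and the first assertion.
\end{proof}

\begin{lemma}\label{duality}
Let $\ell_1,\ell_2,\dots$ be linear functionals on a subspace $X$ of $\X$. Suppose that $\ell_i\ll_iS+S^*$ for all $i$ on one subspace $X_0$ of finite codimension in $X$. Then there are admissible $a,b$ and finitely many constants $\gamma_i$, not all $0$, such that
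\[
\sum_i\gamma_i\ell_i(w)=\int_0^\infty w(t)D_{a,b}(t)\frac{dt}t,\qquad w\in X.
\]
\end{lemma}

\begin{proof}
The sequences $\lambda_n^Mf_w(\lambda_n)$ and $\mu_n^Mg_w(\mu_n)$ tend to $0$, and the dual of $c_0$ is $\ell^1$. By the Hahn--Banach theorem, there are sequences $a_i,b_i$ with $\sum|a_i(n)|\lambda_n^{-M}+\sum|b_i(n)|\mu_n^{-M}<\infty$ such that, on $X_0$,
\[
\ell_i(w)=\sum_na_i(n)f_w(\lambda_n)-\sum_nb_i(n)g_w(\mu_n)=\int_0^\infty wD_{a_i,b_i}\frac{dt}t.
\]
The differences between the two sides are functionals on the finite-dimensional space $X/X_0$. They are therefore linearly dependent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}\textup{(c)}]
Suppose that the series in \eqref{condR} or \eqref{condN} converges. Enlarge $R$ or $\mathcal N$ by new points $y_i\in[i^2,i^2+1]$, $i\geq1$. The series still converges. Let $X$ be spanned by the linearly independent functions
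\[
W(t)e^{-2\pi(c^2t+r^2/t)}\qquad\text{or, respectively,}\qquad t^\rho W(t)e^{-2\pi(c^2t+r^2/t)},
\]
where $r$, respectively $\rho$, runs through the enlarged set. Let $w_i$ be the spanning function that belongs to $y_i$, and let $\ell_i(w)$ be its coefficient in $w$.

Write $X=X_+\oplus X_-$, where $X_+$ corresponds to $r\ge1$, respectively $\rho\ge0$. Since $W$ is regular, Lemma \ref{families} applies to $X_-$, by case (iii) or (ii). It also applies to $X_+^\sharp$, by case (i) or (ii). Apply Lemma \ref{sampling} to $X_-$ and, with the two sides of \eqref{FE} interchanged, to $X_+^\sharp$. For a large $M$, we obtain subspaces of finite codimension in $X_\pm$ on which
\[
S^*(w_-)\le\tfrac12S(w_-),\qquad S(w_+)\le\tfrac12S^*(w_+),\qquad\ell_i(w_+)\ll_iS^*(w_+).
\]
For $w=w_++w_-$, the triangle inequality gives
\[
S^*(w_+)+S(w_-)\le S^*(w)+S(w)+\tfrac12\left(S(w_-)+S^*(w_+)\right).
\]
Hence $\ell_i(w)=\ell_i(w_+)\ll_iS(w)+S^*(w)$. Let $a$ and $b$ be furnished by Lemma \ref{duality}. Every $\ell_i$ vanishes on the spanning functions from the original set. By \eqref{defect}, the identity \eqref{ID} therefore holds with $P=0$ throughout the original family.

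It remains to show that $a$ and $b$ do not satisfy \eqref{FE}, with any poles. Otherwise $D_{a,b}$ is a residual function $P_1$. We have $P_1\ne0$, because some $\gamma_i\neq0$, while $\int w_iP_1\,dt/t=0$ for all large $i$. Since $W$ is regular,
\[
W(t)P_1(t)=t^\kappa(\log t)^j\left(V(\log t)+o(1)\right),\qquad t\to\infty,
\]
where $\kappa$ is real and $V$ is a nonzero finite sum of exponentials with purely imaginary exponents. The measure $(w_i/W)\,dt/t$ is positive. On the logarithmic scale it concentrates at $t_i=y_i/c$, respectively at $t_i=y_i/(2\pi c^2)$. By Laplace's method, the mean of $WP_1$ with respect to this measure is
\[
t_i^\kappa(\log t_i)^j\left(V(\log t_i)+o(1)\right).
\]
Thus $V(\log t_i)\to0$. But $t_i\to\infty$, $t_{i+1}/t_i\to1$, and $V$ is uniformly continuous. Hence $V(u)\to0$ as $u\to\infty$, which is impossible for a nonzero almost periodic function.
\end{proof}

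\section{The Third Primary Theorem}

We now allow $r$ to be complex. A set $R$ in the half-plane $\Re r>0$ is a \emph{uniqueness set} for $\A$ if no nonzero function in $\A$ vanishes on $R$. Korenblum \cite{kor} described the zero sets of this class, and hence its uniqueness sets, geometrically.

\begin{theorem}\label{third}
Let $\nu\in\mathbb C$, $c>0$, and $R\subset\{\Re r>0\}$. If $R$ is a uniqueness set for $\A$, then $\{(t^\nu,c,r):r\in R\}$ is determining. The converse holds whenever
\begin{equation}\label{dense}
\lambda_{n+1}-\lambda_n\to0\qquad\text{and}\qquad\mu_{n+1}-\mu_n\to0,
\end{equation}
and in particular for the frequencies of ordinary Dirichlet series of degree $d>2$.
\end{theorem}

Thus the uniqueness sets for $\A$ are exactly the sets that are determining for all frequencies. The use of Poincar\'e's inequality on both sides of a transform in the proof follows an idea of Kulikov, Nazarov, and Sodin \cite{kns}. Expansions related to \eqref{expansion} below, for equally spaced frequencies, are studied in \cite{bhmrv}.

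\begin{proof}
The first assertion follows from the proof of Theorem \ref{second}(a), where we showed that $E\in\A$.

Assume \eqref{dense}, and let $G\in\A$, $G\not\equiv0$, vanish on $R$. For all large integers $i$, Laplace inversion gives
\[
\frac{re^{-r}G(r)}{(1+r)^i}=\int_1^\infty v_i(\xi)e^{-r\xi}d\xi,
\]
where $v_i$ is continuous and $O(\xi^{N_0})$, with $N_0$ independent of $i$. With $x(\xi)$ as in \eqref{xxi}, put
\[
D_i(t):=t^{-\nu-1/2}\int_1^\infty v_i(\xi)e^{-2\pi x(\xi)t}d\xi.
\]
These functions satisfy \eqref{growth} with a common exponent $N$, and they decay exponentially as $t\to+\infty$. By \eqref{half} and analytic continuation in $r$,
\[
\T[t^\nu D_i](c,r)=\frac{e^{-(4\pi c+1)r}G(r)}{\sqrt2\,(1+r)^i}.
\]
Hence the $D_i$ are linearly independent, and their transforms vanish on $R$. It suffices to find admissible $a,b$ and constants $\gamma_i$, not all $0$, with
\begin{equation}\label{expansion}
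\sum_i\gamma_iD_i=D_{a,b}.
\end{equation}
Indeed, \eqref{ID} then holds on $R$ with $P=0$. On the other hand, \eqref{FE} fails, because a nonzero residual function cannot decay exponentially.

For a large integer $k$ and $w\in\X$, define
\[
n_w(\sigma)^2:=\int_{-\infty}^\infty|\wt w(\sigma+iy)|^2(1+|y|)^{2k}e^{-\pi|y|}dy,\qquad
[w]^2:=n_w(\sigma_1)^2+n_w(\sigma_2)^2,
\]
where $\sigma_1=k+\frac12-\Re B$ and $\sigma_2=\delta-k-\frac12+\Re B^*$. By Lemma \ref{duality}, \eqref{expansion} follows from the two estimates
\begin{align}
\int_0^\infty wD_i\frac{dt}t&\ll_i[w]&&\text{on }\X,\label{e1}\\
[w]&\ll S(w)+S^*(w)&&\text{essentially on }\X.\label{e2}
\end{align}

To prove \eqref{e1}, take $k$ so large that $k$, $\sigma_1$, and $-\sigma_2$ exceed $N+1$. For a much larger integer $J$, let $\Omega(t)=(1-t^J/(1+t)^J)^J$. In the half-plane, $\Omega$ is bounded, is $O(|t|^{-J})$ at $\infty$, and is $1+O(|t|^J)$ at $0$. Consider the Mellin transforms of $\Omega D_i$ at $\sigma_1+iy$ and of $(1-\Omega)D_i$ at $\sigma_2+iy$. Integration along the ray $\arg t=\operatorname{sgn}(y)\left(\frac\pi2-\frac1{1+|y|}\right)$ shows that both are $O((1+|y|)^Ne^{-\pi|y|/2})$. Parseval's formula and the Cauchy--Schwarz inequality now give \eqref{e1}.

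To prove \eqref{e2}, we first note that
\begin{equation}\label{threelines}
n_w(\sigma)\ll[w],\qquad\sigma_2\le\sigma\le\sigma_1.
\end{equation}
Indeed, for large $J$, $n_w(\sigma)$ is comparable to the $L^2$ norm of $\wt w(s)(s+J)^k\sec^J(\pi s/(2J))$ on $\Re s=\sigma$. This function is holomorphic in the strip, so the norm is logarithmically convex in $\sigma$. By \eqref{stirling}, Plancherel's theorem, and Mellin inversion,
\begin{gather*}
\int_0^\infty|f_w|^2x^{2\sigma_1-1}dx\asymp n_w(\sigma_1)^2,\qquad
\int_0^\infty|f_w'|^2x^{2\sigma_1-1}dx\asymp n_w(\sigma_1-1)^2,\\
f_w(x)\ll x^{1-\sigma_1}n_w(\sigma_1-1).
\end{gather*}
Let $0<\eps<1$ and $M>\max(\sigma_1,\delta-\sigma_2)$. Choose a frequency $\lambda\ge1$ beyond which all gaps $\lambda_{n+1}-\lambda_n$ are at most $\eps$. By \eqref{poincare} and \eqref{threelines},
\[
\int_\lambda^\infty|f_w|^2x^{2\sigma_1-1}dx\ll S(w)^2+\eps^2[w]^2,
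\]
with a constant independent of $\eps$. By the pointwise bound for $f_w$, the map $w\mapsto f_w$ from $(\X,[\,\cdot\,])$ to $L^2((0,\lambda),x^{2\sigma_1-1}dx)$ is Hilbert--Schmidt. The integral over $(0,\lambda)$ is therefore essentially at most $\eps^2[w]^2$.

The same argument applies to $g_w$ and $n_w(\sigma_2)$. Adding the results, we obtain
\[
[w]^2\ll S(w)^2+S^*(w)^2+\eps^2[w]^2
\]
essentially on $\X$. For small $\eps$, this is \eqref{e2}.
\end{proof}

\begin{remark}
The converse theorems assume that $c>0$, and we have not characterized the complex determining sets when \eqref{dense} fails. When $c$ and $r$ vary together, even a continuum of triples need not be determining. For example, if $\Delta=\Delta^*$ and $\lambda_n=\mu_n$, then \eqref{ID} holds with $W=t^{\delta/2}$, $P=0$, and all $c=r$, for every admissible pair with $a=b$.
\end{remark}

\end{document}
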